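\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand\R{\mathbb{R}}
\newcommand\q{\mathfrak{q}}
\newcommand\cH{\mathcal{H}}
\newcommand\eps{\varepsilon}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[]{On the nonlinear hot spots conjecture for convex planar domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study solutions of Morse index one of the equation $-\Delta u=f(u)$ with Neumann boundary conditions. The nonlinear hot spots conjecture asserts that on a convex domain such a solution, unless constant, has no interior critical point. We disprove this conjecture in the plane. For a class of nonlinearities which includes $u^p-u$ for all $p>1$, we obtain counterexamples on long kites and on an open set of convex domains. The proof rests on a div-curl identity for the gradient of the solution.
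\end{abstract}

\maketitle

\section{Introduction}

Rauch's hot spots conjecture predicts that the first non-constant Neumann eigenfunction of a domain has its extrema on the boundary. It fails for convex domains of large dimension \cite{dD}. In the plane it was verified for several classes of domains \cite{AB,BB,JN,JM}, and the recent preprint \cite{OAI} shows that on a smooth, simply connected planar domain the eigenfunction has no interior critical point at all; see also \cite{Ba}.

The subject of this article is the corresponding question for the semilinear problem
\begin{align}\label{eq:problem}
 \begin{cases}
 -\Delta u=f(u) & \text{in}~\Omega,\\
 \nu\cdot\nabla u=0 & \text{on}~\partial\Omega,
 \end{cases}
\end{align}
where $\Omega\subset\R^2$ is a bounded convex domain with outer unit normal $\nu$, and $f\in C^1(\R)$. Given a solution $u$, let $\mu_1(u)<\mu_2(u)\le\dots$ be the Neumann eigenvalues of $-\Delta-f'(u)$. By a theorem of Casten and Holland \cite{CH} and Matano \cite{Ma}, every non-constant solution has $\mu_1(u)<0$. The least unstable patterns are therefore those of Morse index one, that is, those with $\mu_2(u)\ge0$. They include the local minimizers of the energy under one constraint, and they arise in the study of stable states of activator--inhibitor systems.

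The following statement is known as the nonlinear hot spots conjecture and is attributed to Yanagida; see Miyamoto's articles \cite{Mi1,Mi2,Mi3}. {\it If $\Omega$ is convex and $u$ is a non-constant solution of \eqref{eq:problem} with $\mu_2(u)\ge0$, then $u$ has no critical point in $\Omega$.} For $f(u)=\lambda u$, with $\lambda$ the first positive Neumann eigenvalue, this is the strong form of Rauch's conjecture. Miyamoto proved the nonlinear conjecture for disks and rectangles \cite{Mi1,Mi2}. In large dimensions it fails by \cite{dD}. On smooth planar domains, however, \cite{OAI} excludes a linear counterexample, and to our knowledge the planar conjecture has remained open. We show that it is false for every nonlinearity of the following type.

\begin{hypothesis}\label{hyp}
The function $f\in C^1(\R)$ satisfies $f(0)=0$ and $\sigma:=-f'(0)>0$, and there exists $b>0$ such that
\[
 \int_0^s f<0\quad\text{for}~0<s<b,\qquad \int_0^b f=0,\qquad f(b)>0.
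\]
\end{hypothesis}

Examples are the Lin--Ni--Takagi nonlinearity $s_+^p-s$ with $p>1$, see \cite{LNT}, and the bistable cubic $s(s-a)(1-s)$ with $0<a<1/2$. Our main result reads as follows.

\begin{theorem}\label{thm:main}
Let Hypothesis \ref{hyp} hold. Then there is a non-empty set of bounded convex planar domains, open with respect to the Hausdorff distance, on each of which \eqref{eq:problem} has a non-constant solution $u$ such that
\[
 \mu_1(u)<0<\mu_2(u)\qquad\text{and}\qquad \nabla u(z)=0\quad\text{for some}~z\in\Omega.
\]
In particular, such solutions exist on domains with smooth boundary of positive curvature.
\end{theorem}

The critical point is detected through a sign pattern of saddle type. Whether a solution of index one on a convex planar domain can have an interior maximum or minimum is a separate question, which we do not decide.

To describe the domains, let $U$ be the solution of $-U''=f(U)$ with $U(0)=b$ and $U'(0)=0$. It is an even pulse which decays at infinity. Let $-k^2$, $k>0$, be the lowest eigenvalue of $-\frac{d^2}{dx^2}-f'(U)$ on $\R$, and consider the kites
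\begin{equation}\label{eq:kite}
 K_\eps=\big\{(x,y)\in\R^2:\eps|x|<y<\ell-2\eps|x|\big\}.
\end{equation}

\begin{theorem}\label{thm:kite}
Let Hypothesis \ref{hyp} hold and let $0<\ell<\pi/k$. For all sufficiently small $\eps>0$, problem \eqref{eq:problem} on $K_\eps$ has a solution $u_\eps$ with a critical point in $K_\eps$. As $\eps\to0$, we have $\sup_{K_\eps}|u_\eps(x,y)-U(x)|\to0$, $\mu_1(u_\eps)\to-k^2$ and
\[
 \mu_2(u_\eps)=c(\ell)\,\eps^2+o(\eps^2).
\]
The coefficient satisfies $c(\ell)\to+\infty$ as $\ell\uparrow\pi/k$.
\end{theorem}

The width $\pi/k$ is the known threshold at which the pulse on a strip acquires a second unstable direction; see \cite{BW}.

Our method is borrowed from the work of Aldeghi and Rohleder \cite{AR} on mixed boundary conditions, which builds on \cite{R}. They treat the gradient of an eigenfunction as an eigenvector of a div-curl form on vector fields. They then rewrite this form as the sum of the Dirichlet integrals of the components and a curvature term, to which corners do not contribute. We apply this to the gradient of a solution of \eqref{eq:problem}. On a polygon the curvature term is absent, so the two components interact only through the boundary condition. Testing with the gradient itself is the classical argument of \cite{CH,Ma}. We test instead with a tangential field built from the second eigenfunction of the linearization. This expresses $\mu_2(u_\eps)$, to leading order, as a negative multiple of the energy of $\partial_2u_\eps$, and that energy is negative for $\ell$ close to $\pi/k$.

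Section \ref{sec:prelim} collects the background material. The identities for gradients are derived in Section \ref{sec:identities} and are used in Section \ref{sec:main} to prove Theorems \ref{thm:main} and \ref{thm:kite}. Appendix \ref{sec:app} contains the proofs of two lemmas on perturbations of the domain.

\section{Preliminaries}\label{sec:prelim}

Hypothesis \ref{hyp} is in force from now on. All functions are real-valued, and the words even, odd and symmetric refer to the reflection $x\mapsto-x$.

\subsection{Function spaces on convex domains}

By a solution of \eqref{eq:problem} we mean a weak solution in $H^1(\Omega)\cap L^\infty(\Omega)$. For $w\in L^\infty(\Omega)$ we set
\[
 \q_w[\chi,\zeta]=\int_\Omega\big(\nabla\chi\cdot\nabla\zeta-f'(w)\chi\zeta\big),\qquad\chi,\zeta\in H^1(\Omega),
\]
and $\q_w[\chi]=\q_w[\chi,\chi]$. The min-max values of this form in $L^2(\Omega)$ are denoted by $\mu_n(w)$.

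We use two standard facts. First, if $\Omega$ is bounded and convex and $u\in H^1(\Omega)$ satisfies $\Delta u\in L^2(\Omega)$ and the weak Neumann condition, then $u\in H^2(\Omega)$ and
\begin{equation}\label{eq:H2}
 \|u\|_{H^2(\Omega)}\le C\|u-\Delta u\|_{L^2(\Omega)}
\end{equation}
with $C$ independent of $\Omega$; see \cite[Sections 3.1--3.2]{Gr}. Second, the convex domains which contain one fixed disk and lie in another are uniformly Lipschitz. They therefore have uniformly bounded extension operators $H^1(\Omega)\to H^1(\R^2)$, see \cite{Ch}, and uniform Sobolev constants. In particular, the embedding $W^{1,8/3}\subset L^\infty$ and the Gagliardo--Nirenberg inequality give
\begin{equation}\label{eq:interpolation}
 \|w\|_{L^\infty(\Omega)}\le M(\Omega)\,\|w\|_{H^1(\Omega)}^{3/4}\|w\|_{H^2(\Omega)}^{1/4},
\end{equation}
where the best constant $M(\Omega)$ is bounded on each such class of domains.

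\subsection{The pulse on a strip}

The function $U$ is even and positive, $U'<0$ on $(0,\infty)$, and $U,U',U''$ decay exponentially; see \cite[Section 6]{BL}. The operator $T=-\frac{d^2}{dx^2}-f'(U)$ in $L^2(\R)$ has essential spectrum $[\sigma,\infty)$. Since $TU'=0$ and $U'$ has exactly one zero, Sturm's theorem shows that $0$ is its second eigenvalue. The first is $-k^2$, and we let $\psi$ be the corresponding positive normalized eigenfunction.

Let $0<\ell<\pi/k$ and $S=\R\times(0,\ell)$, and regard $U$ as a function on $S$. By separation of variables, the form $\q_U$ on $H^1(S)$ satisfies
\begin{equation}\label{eq:strip}
 \mu_1(U)=-k^2,\qquad\mu_2(U)=0<\mu_3(U),
\end{equation}
and its kernel is spanned by the odd function $U'$. On $H_0^1(S)$ the form is bounded below by $\pi^2/\ell^2-k^2>0$. As $f'(U)$ is bounded, there is thus $c_0>0$ with
\begin{equation}\label{eq:coercive}
 \q_U[\zeta]\ge c_0\|\zeta\|_{H^1(S)}^2,\qquad\zeta\in H_0^1(S).
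\end{equation}

\subsection{Perturbation of the domain}

In this subsection, either $\Omega$ is bounded and convex and $u$ solves \eqref{eq:problem}, or $\Omega=S$ and $u=U$. Let $\Omega_j\subset\Omega$ be bounded convex domains which \emph{exhaust} $\Omega$, meaning that every compact subset of $\Omega$ lies in $\Omega_j$ for large $j$. The next two lemmas are of a standard type and are proved in Appendix \ref{sec:app}. They hold equally for families indexed by $\eps\to0$.

\begin{lemma}\label{lem:spectral}
Let $w_j\in L^\infty(\Omega_j)$ satisfy $\|w_j-u\|_{L^\infty(\Omega_j)}\to0$.
\begin{enumerate}
\item[(i)] Let $\varphi_j$ be normalized eigenfunctions of $\q_{w_j}$ whose eigenvalues converge to some $\lambda<\sigma$. Then, along a subsequence, $\|\varphi_j-\varphi\|_{H^1(\Omega_j)}\to0$ for a normalized eigenfunction $\varphi$ of $\q_u$ with eigenvalue $\lambda$.
\item[(ii)] For each $n$ we have $\min\{\mu_n(w_j),\sigma\}\to\min\{\mu_n(u),\sigma\}$.
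\end{enumerate}
\end{lemma}

To measure how far $u$ is from being a solution on $\Omega_j$, let $\rho(\Omega_j)$ be the norm of the functional
\begin{equation}\label{eq:residual}
 r_j(\chi)=\int_{\Omega_j}\big(f(u)\chi-\nabla u\cdot\nabla\chi\big),\qquad\chi\in H^1(\Omega_j).
\end{equation}

\begin{lemma}\label{lem:persistence}
Suppose that $\rho(\Omega_j)\to0$ and $M(\Omega_j)\rho(\Omega_j)^{3/4}\to0$, and that one of the following holds.
\begin{enumerate}
\item[(a)] The kernel of $\q_u$ is trivial.
\item[(b)] All the domains are symmetric, $u$ is even, and the kernel of $\q_u$ contains no non-zero even function.
\end{enumerate}
Then for large $j$ there are solutions $u_j$ of \eqref{eq:problem} on $\Omega_j$, even in case {\rm(b)}, such that $\|u_j\|_{H^2(\Omega_j)}$ is bounded,
\[
 \|u_j-u\|_{H^1(\Omega_j)}+\|u_j-u\|_{L^\infty(\Omega_j)}\to0,
\]
and $\nabla u_j\to\nabla u$ locally uniformly in $\Omega$.
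\end{lemma}

\section{Variational identities for gradients of solutions}\label{sec:identities}

We first derive an identity valid on every convex polygon, and then specialize it to the kites \eqref{eq:kite}.

\subsection{A div-curl identity on polygons}

Let $\Omega$ be a convex polygon. Consider the space of tangential fields
\[
 \cH=\big\{X\in H^1(\Omega;\R^2):X|_{\partial\Omega}\cdot\nu=0\big\},
\]
and write $\omega(X)=\partial_1X_2-\partial_2X_1$. The following known formula is the polygonal, purely tangential version of the curvature identity in \cite{AR}; see also \cite{R} and \cite[Section 4.3]{Gr}. We include a proof because the absence of corner terms is essential below.

\begin{lemma}\label{lem:divcurl}
All $X,Y\in\cH$ satisfy
\[
 \int_\Omega\big(\diver X\diver Y+\omega(X)\omega(Y)\big)=\int_\Omega\big(\nabla X_1\cdot\nabla Y_1+\nabla X_2\cdot\nabla Y_2\big).
\]
\end{lemma}

\begin{proof}
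Both sides are continuous in $H^1$ and invariant under rotations. Their difference is
\begin{equation}\label{eq:jacobians}
 \int_\Omega\big(\det(\nabla X_1,\nabla Y_2)+\det(\nabla Y_1,\nabla X_2)\big).
\end{equation}
The fields $Y/\max\{1,|Y|/n\}\in\cH$ converge to $Y$ in $H^1$, so we may take $Y$ bounded. Points have zero capacity, so there are Lipschitz functions $0\le\theta_n\le1$, equal to one near the vertices, which tend to zero in $H^1$ and almost everywhere. Then $(1-\theta_n)Y\to Y$ in $H^1$.

By a partition of unity we may therefore assume that the support of $Y$ meets at most one closed side of $\Omega$. After multiplication by a cutoff function equal to one near that support, the same is true of $X$. Rotate so that this side is horizontal. Then $X_2,Y_2\in H_0^1(\Omega)$. Approximating these two functions by elements of $C_0^\infty(\Omega)$ and integrating by parts, we see that \eqref{eq:jacobians} vanishes.
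\end{proof}

\begin{proposition}\label{prop:gradient}
Let $u$ solve \eqref{eq:problem} on a convex polygon. Then $\nabla u\in\cH$ and
\[
 \q_u[\partial_1u,X_1]+\q_u[\partial_2u,X_2]=0,\qquad X\in\cH.
\]
\end{proposition}

\begin{proof}
By \eqref{eq:H2} and the Neumann condition, $\nabla u\in\cH$. Moreover, $\omega(\nabla u)=0$ and $\diver\nabla u=-f(u)\in H^1(\Omega)$. Lemma \ref{lem:divcurl} and $X\cdot\nu=0$ now give
\[
 \sum_{i=1}^2\int_\Omega\nabla\partial_iu\cdot\nabla X_i=-\int_\Omega f(u)\diver X=\int_\Omega f'(u)\nabla u\cdot X.\qedhere
\]
\end{proof}

\subsection{The identity on kites}

From here on $0<\eps<1$, and the constants $c,C>0$ may depend on $f$ and $\ell$ but not on $\eps$. Define
\[
 m_\eps(x,y)=\sgn(x)\,\frac{\ell-3y}{\ell-3\eps|x|},\qquad(x,y)\in K_\eps.
\]
This function equals $\sgn x$ on the lower sides of $K_\eps$ and $-2\sgn x$ on the upper sides. Hence $(1,\eps m_\eps)^\top$ is tangent to $\partial K_\eps$.

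\begin{corollary}\label{cor:kite}
Let $\chi\in H^1(K_\eps)$ be odd and vanish for $|x|\ge\ell/(4\eps)$. Then $m_\eps\chi\in H^1(K_\eps)$ with
\begin{equation}\label{eq:multiplier}
 \|m_\eps\chi\|_{H^1(K_\eps)}\le C\|\chi\|_{H^1(K_\eps)},
\end{equation}
and every solution $u$ of \eqref{eq:problem} on $K_\eps$ satisfies
\begin{equation}\label{eq:exchange}
 \q_u[\partial_1u,\chi]=-\eps\,\q_u[\partial_2u,m_\eps\chi].
\end{equation}
\end{corollary}

\begin{proof}
As $\chi$ is odd, its trace on $\{x=0\}$ vanishes. Thus $\sgn(x)\chi$ belongs to $H^1(K_\eps)$ and has the same norm as $\chi$. For $|x|\le\ell/(4\eps)$ the denominator in $m_\eps$ is at least $\ell/4$, so the quotient and its gradient are bounded there independently of $\eps$. This proves \eqref{eq:multiplier}. Now apply Proposition \ref{prop:gradient} to $X=(\chi,\eps m_\eps\chi)^\top\in\cH$.
\end{proof}

To stay away from the two distant vertices, we fix an even function $\eta\in C_0^\infty(-\ell/4,\ell/4)$ with $\eta=1$ on $[-\ell/8,\ell/8]$ and set $\eta_\eps(x)=\eta(\eps x)$. Note that $\eta_\eps=1$ on the support of $\eta_{2\eps}$.

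\section{Eigenvalue asymptotics and interior critical points}\label{sec:main}

We begin by constructing the solutions in Theorem \ref{thm:kite}.

\begin{proposition}\label{prop:existence}
Let $0<\ell<\pi/k$. For small $\eps$ there are even solutions $u_\eps$ of \eqref{eq:problem} on $K_\eps$ such that $\|u_\eps\|_{H^2(K_\eps)}\le C$,
\[
 \|u_\eps-U\|_{H^1(K_\eps)}+\|u_\eps-U\|_{L^\infty(K_\eps)}\to0,
\]
and $\partial_1u_\eps\to U'$ locally uniformly in $S$.
\end{proposition}

\begin{proof}
The kites exhaust $S$, and condition (b) of Lemma \ref{lem:persistence} holds. It is therefore enough to prove
\[
 M(K_\eps)\le C\eps^{-1/2}\qquad\text{and}\qquad\rho(K_\eps)\le C\eps.
\]

Each $z\in K_\eps$ belongs to the subset $z+\eps(K_\eps-z)$ of $K_\eps$. This subset is a translate of the image of $K_1$ under $(x,y)\mapsto(x,\eps y)$. Pulling a function back to $K_1$ increases its $H^1$ and $H^2$ norms at most by the factor $\eps^{-1/2}$. Hence $M(K_\eps)\le\eps^{-1/2}M(K_1)$.

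Since $f(U)=-U''$, the functional \eqref{eq:residual} is $\chi\mapsto-\int_{K_\eps}\partial_1(U'\chi)$. Split $U'=\eta_\eps U'+(1-\eta_\eps)U'$. By the decay of $U'$ and $U''$, the second part contributes at most $Ce^{-c/\eps}\|\chi\|_{H^1}$. The field $\eta_\eps U'\chi\,(1,\eps m_\eps)^\top$ belongs to $\cH$, so its divergence has integral zero. For the first part this gives
\[
 \Big|\int_{K_\eps}\partial_1(\eta_\eps U'\chi)\Big|=\eps\,\Big|\int_{K_\eps}\eta_\eps U'\,\partial_2(m_\eps\chi)\Big|\le C\eps\|\chi\|_{H^1(K_\eps)}.\qedhere
\]
\end{proof}

Both $\mu_2(u_\eps)$ and the critical point will be read off from a single linear problem on the strip. Let
\[
 g(x,y)=\Big(\frac{3y}{\ell}-1\Big)|U'(x)|,
\]
which is the pointwise limit of $m_\eps U'$ and belongs to $H^1(S)$. By \eqref{eq:coercive} there is a unique $v\in g+H_0^1(S)$ with $-\Delta v=f'(U)v$, and it minimizes $\q_U$ on $g+H_0^1(S)$. Its boundary values are
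\[
 v(x,0)=-|U'(x)|\qquad\text{and}\qquad v(x,\ell)=2|U'(x)|.
\]

\begin{lemma}\label{lem:v}
The function $v$ has the following properties.
\begin{enumerate}
\item[(i)] For each $\ell\in(0,\pi/k)$ there are $0<y_1<y_2<\ell$ with $v(0,y_1)<0<v(0,y_2)$.
\item[(ii)] $\q_U[v]\to-\infty$ as $\ell\uparrow\pi/k$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $P$ be the Poisson integral of $|U'|\in H^1(\R)$ in the upper half-plane. Then $v+P\in H^1(S)$ vanishes on $\{y=0\}$, and $\Delta(v+P)=-f'(U)v\in L^4(S)$. By elliptic regularity at a flat boundary, $v+P$ is of class $W^{2,4}$, and hence $C^1$, near the origin. Thus $(v+P)(0,y)=O(y)$. On the other hand, $|U'(x)|\sim f(b)|x|$ as $x\to0$, so monotone convergence gives
\[
 \frac{P(0,y)}{y}=\frac1\pi\int_\R\frac{|U'(x)|}{x^2+y^2}\,dx\to+\infty\qquad\text{as}~y\downarrow0.
\]
Therefore $v(0,y)<0$ for small $y>0$. The same argument for $v(x,y)-2P(x,\ell-y)$ shows that $v(0,y)>0$ for $y$ close to $\ell$.

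(ii) Write $|U'|=a\psi+h$, where $a=\int_\R|U'|\psi>0$. Then $h\in H^1(\R)$ is orthogonal to $\psi$, both in $L^2(\R)$ and with respect to the form of $T$. The function
\[
 s(y)=\frac{2\sin ky-\sin k(\ell-y)}{\sin k\ell}
\]
satisfies $s''=-k^2s$, $s(0)=-1$ and $s(\ell)=2$. Consequently,
\[
 \int_0^\ell(s'^2-k^2s^2)=2s'(\ell)+s'(0)=k\,\frac{5\cos k\ell+4}{\sin k\ell}.
\]
The function $a\psi(x)s(y)+h(x)(3y/\ell-1)$ lies in $g+H_0^1(S)$, and its two summands are $\q_U$-orthogonal. By the minimality of $v$,
\begin{equation}\label{eq:energy}
 \q_U[v]\le a^2k\,\frac{5\cos k\ell+4}{\sin k\ell}+\frac9\ell\int_\R h^2+\ell\int_\R\big(h'^2-f'(U)h^2\big).
\end{equation}
Here $a$ and $h$ do not depend on $\ell$. As $k\ell\uparrow\pi$, the first term tends to $-\infty$ and the others stay bounded.
\end{proof}

We next identify $v$ as the limit of $\eps^{-1}\partial_2u_\eps$. We abbreviate $\q_\eps=\q_{u_\eps}$.

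\begin{proposition}\label{prop:limit}
Let $v_\eps=\eps^{-1}\eta_\eps\,\partial_2u_\eps$. Then $v_\eps$ and $\nabla v_\eps$, each extended by zero, converge weakly in $L^2(S)$ to $v$ and $\nabla v$. Moreover, $v_\eps\to v$ locally uniformly in $S$.
\end{proposition}

\begin{proof}
Set $g_\eps=m_\eps\eta_\eps\,\partial_1u_\eps$. As $\partial_1u_\eps$ is odd, \eqref{eq:multiplier} and Proposition \ref{prop:existence} show that $\|g_\eps\|_{H^1(K_\eps)}\le C$ and that $g_\eps\to g$ locally uniformly. Since $\nabla u_\eps$ is tangential, we have $\partial_2u_\eps=\eps m_\eps\partial_1u_\eps$ on $\partial K_\eps$. Hence
\[
 \zeta_\eps:=v_\eps-g_\eps\in H_0^1(K_\eps)\subset H_0^1(S).
\]
For $\zeta\in H_0^1(K_\eps)$, Proposition \ref{prop:gradient} with $X=(0,\eta_\eps\zeta)^\top$ gives $\q_\eps[\partial_2u_\eps,\eta_\eps\zeta]=0$. Using $|\eta_\eps'|\le C\eps$, we obtain
\begin{equation}\label{eq:commutator}
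 \big|\q_\eps[v_\eps,\zeta]\big|=\frac1\eps\Big|\int_{K_\eps}\eta_\eps'\big(\partial_2u_\eps\,\partial_1\zeta-\zeta\,\partial_1\partial_2u_\eps\big)\Big|\le C\|\zeta\|_{H^1}.
\end{equation}
Because $f'(u_\eps)-f'(U)\to0$ uniformly, \eqref{eq:coercive} yields, for small $\eps$,
\[
 \frac{c_0}{2}\|\zeta_\eps\|_{H^1}^2\le\q_\eps[\zeta_\eps]=\q_\eps[v_\eps,\zeta_\eps]-\q_\eps[g_\eps,\zeta_\eps]\le C\|\zeta_\eps\|_{H^1}.
\]
Thus $\zeta_\eps$ is bounded in $H_0^1(S)$, and $\|v_\eps\|_{H^1(K_\eps)}\le C$.

On each compact subset of $S$ we have $\eta_\eps=1$ for small $\eps$, and then $-\Delta v_\eps=f'(u_\eps)v_\eps$ there by the equality in \eqref{eq:commutator}. So if $\zeta_0$ is a weak limit point of $\zeta_\eps$ in $H_0^1(S)$, then $g+\zeta_0$ solves the problem defining $v$ and equals $v$. This proves the weak convergence. The same equation bounds $v_\eps$ in $H^2_{\rm loc}(S)$, which makes the convergence locally uniform.
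\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:kite}]
Let $u_\eps$ be as in Proposition \ref{prop:existence}. We proceed in three steps.

{\bf Step 1.} We describe the second eigenfunction. By Lemma \ref{lem:spectral}\,(ii) and \eqref{eq:strip},
\[
 \mu_1(u_\eps)\to-k^2,\qquad\mu_2(u_\eps)\to0,\qquad\liminf_{\eps\to0}\mu_3(u_\eps)>0.
\]
For small $\eps$ the eigenvalue $\mu_2(u_\eps)$ is therefore simple, and its eigenfunction $\varphi_\eps$ is even or odd. Normalize it by $\int_{K_\eps}\varphi_\eps^2=\int_SU'^2$ and $\int_{K_\eps}\varphi_\eps U'\ge0$. Lemma \ref{lem:spectral}\,(i) gives
\begin{equation}\label{eq:phi}
 \|\varphi_\eps-U'\|_{H^1(K_\eps)}\to0,
\end{equation}
so $\varphi_\eps$ is odd for small $\eps$.

Let $E=e^{\sqrt\sigma|x|/2}$. Testing the eigenvalue equation with $E^2\varphi_\eps$, we find
\[
 \int_{K_\eps}|\nabla(E\varphi_\eps)|^2+\int_{K_\eps}\Big(-f'(u_\eps)-\mu_2(u_\eps)-\frac\sigma4\Big)(E\varphi_\eps)^2=0.
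\]
The coefficient in the second integral is uniformly bounded. For small $\eps$ it is at least $\sigma/4$ outside a fixed bounded set. Hence $\|E\varphi_\eps\|_{H^1(K_\eps)}\le C$, and $\chi_\eps:=\eta_{2\eps}\varphi_\eps$ satisfies
\begin{equation}\label{eq:tail}
 \|\varphi_\eps-\chi_\eps\|_{H^1(K_\eps)}\le Ce^{-c/\eps}.
\end{equation}

{\bf Step 2.} We compute the eigenvalue. Test the eigenvalue equation with $\partial_1u_\eps\in H^1(K_\eps)$, then use \eqref{eq:tail} and \eqref{eq:exchange}. Since $\partial_2u_\eps=\eps v_\eps$ near the support of $\chi_\eps$, this gives
\begin{align}\label{eq:key}
\begin{split}
 \mu_2(u_\eps)\int_{K_\eps}\varphi_\eps\,\partial_1u_\eps&=\q_\eps[\partial_1u_\eps,\chi_\eps]+O(e^{-c/\eps})\\
 &=-\eps^2\,\q_\eps[v_\eps,m_\eps\chi_\eps]+O(e^{-c/\eps}).
\end{split}
\end{align}
The integral on the left tends to $\int_SU'^2$. On the right, write
\[
 m_\eps\chi_\eps-g=m_\eps\eta_{2\eps}(\varphi_\eps-U')+(3y-\ell)\Big(\frac{\eta_{2\eps}}{\ell-3\eps|x|}-\frac1\ell\Big)|U'|.
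\]
The $H^1(K_\eps)$ norm of the first term tends to zero by \eqref{eq:multiplier} and \eqref{eq:phi}, and that of the second by dominated convergence. Together with the weak convergence in Proposition \ref{prop:limit}, this implies
\[
 \q_\eps[v_\eps,m_\eps\chi_\eps]\to\q_U[v,g]=\q_U[v],
\]
where the equality holds because $v-g\in H_0^1(S)$. Now \eqref{eq:key} yields
\[
 \mu_2(u_\eps)=c(\ell)\eps^2+o(\eps^2),\qquad c(\ell)=-\frac{\q_U[v]}{\ell\int_\R U'^2}.
\]
By Lemma \ref{lem:v}\,(ii), $c(\ell)\to+\infty$ as $\ell\uparrow\pi/k$.

{\bf Step 3.} We find the critical point. By Lemma \ref{lem:v}\,(i) and continuity, there is a rectangle $R=[-r,r]\times[y_1,y_2]\subset S$ such that $v<0$ on its lower side and $v>0$ on its upper side. Also $U'(-r)>0>U'(r)$. For small $\eps$ we have $R\subset K_\eps$, and by Propositions \ref{prop:existence} and \ref{prop:limit} the function $u=u_\eps$ satisfies
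\begin{equation}\label{eq:signs}
\begin{aligned}
 \partial_1u(-r,y)&>0>\partial_1u(r,y),&&y_1\le y\le y_2,\\
 \partial_2u(x,y_1)&<0<\partial_2u(x,y_2),&&|x|\le r.
\end{aligned}
\end{equation}
By the Poincar\'e--Miranda theorem, a continuous vector field with these signs on $\partial R$ has a zero in $R$. Hence $\nabla u_\eps$ vanishes at a point of $R$.
\end{proof}

\begin{remark}
The unequal slopes of the upper and lower sides are what makes \eqref{eq:energy} negative. For slopes $\alpha\eps$ and $\beta\eps$, the numerator $5\cos k\ell+4$ becomes $(\alpha^2+\beta^2)\cos k\ell+2\alpha\beta$, which tends to $-(\alpha-\beta)^2$ as $k\ell\uparrow\pi$.
\end{remark}

It remains to pass from one kite to an open set of domains.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $\ell<\pi/k$ with $c(\ell)>0$. Then fix $\eps$ so small that the solution $u=u_\eps$ on $K=K_\eps$ satisfies $\mu_1(u)<0<\mu_2(u)$ and \eqref{eq:signs}. In particular, the kernel of $\q_u$ is trivial.

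Let $\Omega_j\subset K$ be any convex domains converging to $K$ in the Hausdorff distance. By convexity they exhaust $K$. Hence, for large $j$, the constants $M(\Omega_j)$ are bounded and there are uniformly bounded extension operators $E_j:H^1(\Omega_j)\to H^1(\R^2)$. Since $u$ is a solution on $K$,
\[
 r_j(\chi)=-\int_{K\setminus\Omega_j}\big(f(u)E_j\chi-\nabla u\cdot\nabla E_j\chi\big).
\]
The area of $K\setminus\Omega_j$ tends to zero, so $\rho(\Omega_j)\to0$. Lemma \ref{lem:persistence}\,(a) provides solutions $u_j$ on $\Omega_j$. For large $j$ they satisfy $\mu_1(u_j)<0<\mu_2(u_j)$ by Lemma \ref{lem:spectral}\,(ii). They also satisfy \eqref{eq:signs}, and so they are non-constant and have a critical point in $R\subset\Omega_j$.

As the sequence was arbitrary, there is $\delta>0$ such that the conclusion of the theorem holds for every convex domain $\Omega\subset K$ at Hausdorff distance less than $\delta$ from $K$. Those with $\overline\Omega\subset K$ form a non-empty open set. The last assertion follows because the smooth domains of positive curvature are dense among the bounded convex domains.
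\end{proof}

For the Lin--Ni--Takagi equation the counterexamples are constrained local minimizers.

\begin{example}
Let $f(s)=s_+^p-s$ with $p>1$, and let $u$ be as in Theorem \ref{thm:main}. By the maximum principle $u>0$. The equation gives
\[
 \q_u[u,\chi]=-(p-1)\int_\Omega u^p\chi,\qquad\chi\in H^1(\Omega),
\]
and in particular $\q_u[u]<0$. If $\chi\ne0$ and $\int_\Omega u^p\chi=0$, then $\q_u[\chi]>0$. Otherwise $\q_u$ would be non-positive on the plane spanned by $u$ and $\chi$, contrary to $\mu_2(u)>0$. By Rellich's theorem, $\q_u$ is then coercive on this hyperplane. Thus $u$ is a strict local minimizer of $\int_\Omega(|\nabla w|^2+w^2)$ among all $w\in H^1(\Omega)$ with $\|w\|_{L^{p+1}}=\|u\|_{L^{p+1}}$.
\end{example}

\begin{remark}
Counterexamples in every dimension $n\ge3$ follow by regarding $u$ as a function on $\Omega\times(0,t)^{n-2}$. If $\pi^2/t^2>-\mu_1(u)$, separation of variables shows that the second eigenvalue is still positive.
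\end{remark}

\appendix

\section{Perturbation of convex domains}\label{sec:app}

Here we prove the two lemmas stated at the end of Section \ref{sec:prelim}.

\begin{proof}[Proof of Lemma \ref{lem:spectral}]
(i) Let $\lambda_j$ be the eigenvalues. The norms $\|\varphi_j\|_{H^1(\Omega_j)}$ are bounded. Extend $\varphi_j$ and $\nabla\varphi_j$ by zero. Along a subsequence they converge weakly in $L^2(\Omega)$. As the domains exhaust $\Omega$, the limits are $\varphi$ and $\nabla\varphi$ for some $\varphi\in H^1(\Omega)$. Testing with restrictions of $\chi\in H^1(\Omega)$ gives $\q_u[\varphi,\chi]=\lambda\int_\Omega\varphi\chi$.

Let $B$ be a large disk. The sets $\Omega_j\cap B$ are convex and eventually contain a fixed disk, so $\varphi_j$ is bounded in $L^4(\Omega\cap B)$. Combined with Rellich's theorem on compact subsets of $\Omega$, this gives $\varphi_j\to\varphi$ in $L^2(\Omega\cap B)$. If $\Omega=S$, then $f'(u)+\sigma\to0$ as $|x|\to\infty$. In either case it follows that
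\begin{align*}
 \int_{\Omega_j}\big(|\nabla\varphi_j|^2+(\sigma-\lambda_j)\varphi_j^2\big)&=\int_{\Omega_j}\big(f'(w_j)+\sigma\big)\varphi_j^2\\
 &\to\int_\Omega\big(f'(u)+\sigma\big)\varphi^2=\int_\Omega\big(|\nabla\varphi|^2+(\sigma-\lambda)\varphi^2\big).
\end{align*}
Since $\sigma-\lambda>0$, the weak convergence of $(\varphi_j,\nabla\varphi_j)$ is strong. This proves (i).

(ii) Restricting finite-dimensional subspaces of $H^1(\Omega)$ to $\Omega_j$ shows that $\limsup\mu_n(w_j)\le\mu_n(u)$. Suppose that $\mu_n(w_j)\to\lambda<\sigma$ along a subsequence. Applying (i) to the first $n$ eigenfunctions, we obtain $n$ orthonormal eigenfunctions of $\q_u$ with eigenvalues at most $\lambda$. Hence $\mu_n(u)\le\lambda$, and (ii) follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:persistence}]
Let $H_j$ be $H^1(\Omega_j)$ in case (a) and its even subspace in case (b). Let $L_j:H_j\to H_j^*$ be the operator given by the form $\q_{u|_{\Omega_j}}$. By Lemma \ref{lem:spectral}\,(i) and the assumption on the kernel, there is $\gamma>0$ such that $L_j$ has no eigenvalue in $(-\gamma,\gamma)$ for large $j$. Since $f'(u)$ is bounded, expansion in eigenfunctions gives $\|L_j^{-1}\|_{H_j^*\to H_j}\le C_0$ with $C_0$ independent of $j$.

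For $\delta>0$ and $w\in H_j$ put $\widehat w=\max\{-\delta,\min\{w,\delta\}\}$ and
\[
 N(w)=f(u+\widehat w)-f(u)-f'(u)\widehat w.
\]
As $f'$ is uniformly continuous on bounded sets, we can fix $\delta$ so that $|N(w)-N(\widetilde w)|\le|w-\widetilde w|/(2C_0)$ pointwise for all $w,\widetilde w$. Then $w\mapsto L_j^{-1}(N(w)+r_j)$ is a contraction of $H_j$. Its fixed point $w_j$ satisfies $\|w_j\|_{H^1(\Omega_j)}\le2C_0\rho(\Omega_j)$. For $u_j=u+w_j$ the fixed point equation reads
\[
 \int_{\Omega_j}\nabla u_j\cdot\nabla\chi=\int_{\Omega_j}\big(f(u)+f'(u)w_j+N(w_j)\big)\chi.
\]
This holds for all $\chi\in H^1(\Omega_j)$, since in case (b) both sides vanish for odd $\chi$.

The function in parentheses is bounded in $L^2(\Omega_j)$. By \eqref{eq:H2}, the $H^2(\Omega_j)$ norms of $u_j$, and thus of $w_j$, are bounded. Now \eqref{eq:interpolation} gives
\[
 \|w_j\|_{L^\infty(\Omega_j)}\le CM(\Omega_j)\rho(\Omega_j)^{3/4}\to0.
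\]
For large $j$ we therefore have $\widehat w_j=w_j$, and $u_j$ solves \eqref{eq:problem}. Finally, $w_j$ and $\Delta w_j=f(u)-f(u_j)$ tend to zero uniformly, so $\nabla w_j\to0$ locally uniformly by the interior gradient estimate.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AR} N.~Aldeghi and J.~Rohleder, \emph{On the first eigenvalue and eigenfunction of the Laplacian with mixed boundary conditions}, arXiv preprint, March 2024.

\bibitem{AB} R.~Atar and K.~Burdzy, \emph{On Neumann eigenfunctions in lip domains}, J. Amer. Math. Soc. 17 (2004), 243--265.

\bibitem{Ba} R.~Ba\~nuelos, \emph{An exposition of OpenAI's planar hot spots theorem}, arXiv:2611.41068.

\bibitem{BB} R.~Ba\~nuelos and K.~Burdzy, \emph{On the ``hot spots'' conjecture of J.~Rauch}, J. Funct. Anal. 164 (1999), 1--33.

\bibitem{BL} H.~Berestycki and P.-L.~Lions, \emph{Nonlinear scalar field equations, I}, Arch. Rational Mech. Anal. 82 (1983), 313--345.

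\bibitem{BW} H.~Berestycki and J.~Wei, \emph{On least energy solutions to a semilinear elliptic equation in a strip}, Discrete Contin. Dyn. Syst. 28 (2010), 1083--1099.

\bibitem{CH} R.~Casten and C.~Holland, \emph{Instability results for reaction diffusion equations with Neumann boundary conditions}, J. Differential Equations 27 (1978), 266--273.

\bibitem{Ch} D.~Chenais, \emph{On the existence of a solution in a domain identification problem}, J. Math. Anal. Appl. 52 (1975), 189--219.

\bibitem{dD} J.~de Dios Pont, \emph{Convex sets can have interior hot spots}, arXiv:2412.06344.

\bibitem{Gr} P.~Grisvard, \emph{Elliptic Problems in Nonsmooth Domains}, Pitman, Boston, 1985.

\bibitem{JN} D.~Jerison and N.~Nadirashvili, \emph{The ``hot spots'' conjecture for domains with two axes of symmetry}, J. Amer. Math. Soc. 13 (2000), 741--772.

\bibitem{JM} C.~Judge and S.~Mondal, \emph{Euclidean triangles have no hot spots}, Ann. of Math. 191 (2020), 167--211; erratum, ibid. 195 (2022).

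\bibitem{LNT} C.-S.~Lin, W.-M.~Ni and I.~Takagi, \emph{Large amplitude stationary solutions to a chemotaxis system}, J. Differential Equations 72 (1988), 1--27.

\bibitem{Ma} H.~Matano, \emph{Asymptotic behavior and stability of solutions of semilinear diffusion equations}, Publ. Res. Inst. Math. Sci. 15 (1979), 401--454.

\bibitem{Mi1} Y.~Miyamoto, \emph{An instability criterion for activator--inhibitor systems in a two-dimensional ball II}, J. Differential Equations 239 (2007), 61--71.

\bibitem{Mi2} Y.~Miyamoto, \emph{On the shape of the stable patterns for activator-inhibitor systems in two-dimensional domains}, Quart. Appl. Math. 65 (2007), 357--374.

\bibitem{Mi3} Y.~Miyamoto, \emph{The ``hot spots'' conjecture for a certain class of planar convex domains}, J. Math. Phys. 50 (2009), 103530.

\bibitem{OAI} OpenAI, \emph{Strict hot spots and absence of interior critical points on smooth simply connected planar domains}, preprint, September 2026, github.com/openai/math.

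\bibitem{R} J.~Rohleder, \emph{A new approach to the hot spots conjecture}, arXiv:2106.05224.

\end{thebibliography}

\end{document}
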